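\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Revealment and Decorrelation: The Discrete Web and a Counterexample
to a Speculation of Schramm and Steif}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The revealment $\delta$ of an algorithm that reads independent bits is the
largest probability with which it reads any given bit. Schramm and Steif
proved that, when the bits are updated at rate one, a function computed with
revealment $\delta$ decorrelates by dynamical time of order $\sqrt\delta$.
This was their tool for finding exceptional times in dynamical percolation.
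They speculated that their inequality has a stronger form, which would
replace $\sqrt\delta$ by $\delta$, the time scale seen in the dynamical
discrete web. We show that this stronger form is false by a power, even for
monotone Boolean functions. There are nearly balanced increasing functions of
revealment $O(s^{1.1})$ that take the same value at times $0$ and $s$ with
probability close to one. We also prove that the stronger form is true for
algorithms that read the bits in a fixed order, and we find the optimal
constant, which is attained by a web of coalescing walks. Both results have
consequences for exceptional times: a revealment criterion for their
existence holds for ordered algorithms and fails for general ones.
\end{abstract}

\section{Introduction}
\label{intro}

This paper is about how fast a function of many independent bits forgets its
value when the bits are updated at random, given that it can be evaluated by
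looking at a small fraction of them. Decorrelation estimates are the main
input in the proofs that exceptional times exist for dynamical
percolation~\cite{SS10} and for the dynamical discrete web~\cite{FNRS07}.
In this section we fix the setting, recall a question of Schramm and Steif,
and then describe our answer and the mechanism behind it.

\subsection{Dynamical Bits, Algorithms And The Discrete Web}
\label{setting}

Let $\omega=(\omega_1,\dots,\omega_n)$ be independent random variables, each
taking finitely many values. Resample each of them at rate one, independently
of the others, and call the resulting stationary process $\omega^s$. We refer
to $s$ as the dynamical time. When the variables are fair bits, a real
function $f$ has a Fourier--Walsh expansion with coefficients $\hat f(S)$,
$S\subset\{1,\dots,n\}$, and
\begin{equation}
\label{fourier}
\E[f(\omega^0)f(\omega^s)]=\sum_S e^{-s|S|}\hat f(S)^2 .
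\end{equation}

An {\it algorithm\/} reads variables one at a time. Its next choice may depend
on the values already seen and on private randomness. It {\it determines\/}
$f$ if the value of $f$ is always known with certainty when it stops. Its
{\it revealment\/} is $\delta=\max_i\Prob(\omega_i\text{ is read})$. We call
it {\it ordered\/} if, for some fixed enumeration of the variables, it always
reads them in increasing order, possibly skipping some.

A basic example is the dynamical discrete web (DDW) of Howitt and
Warren~\cite{HW07}. Here the variables are left or right arrows at the sites
of the even space-time lattice, and following the arrows produces coalescing
random walks. Following one path is an ordered algorithm. In a diffusive box
of width $N$ it visits a typical site with probability of order $1/N$.
Fontes, Newman, Ravishankar and Schertzer~\cite{FNRS07,FNRS09} showed that a
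certain event in such a box decorrelates once $s\gg 1/N$. By intersecting
these events over a sequence of disjoint boxes, they obtained exceptional
times at which the walk is subdiffusive; see also~\cite{J11}. Thus in the DDW
decorrelation takes place on the time scale of the revealment.

\subsection{The Question From Dynamical Percolation}
\label{question}

The link between algorithms and noise sensitivity goes back to Benjamini,
Kalai and Schramm~\cite{BKS99}. Schramm and Steif made it quantitative
in~\cite[Theorem~1.8]{SS10}: if a function $f$ of fair bits is determined by
an algorithm of revealment $\delta$, then
\begin{equation}
\label{SS}
\sum_{|S|=k}\hat f(S)^2\le k\,\delta\,\E f^2\qquad (k\ge1).
\end{equation}
With this they proved that dynamical percolation~\cite{HPS97} on the
triangular lattice has exceptional times. By~(\ref{fourier}),
inequality~(\ref{SS}) bounds the covariance at time $s$ by
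$\delta s^{-2}\,\E f^2$. It therefore gives decorrelation only for
$s\gg\sqrt\delta$.

Schramm and Steif asked for the sharp form of~(\ref{SS}). They speculated
that it might be improved to
\begin{equation}
\label{spec}
\sum_{0<|S|\le k}\hat f(S)^2\le C\,k\,\delta\,\E f^2 ,
\end{equation}
and they noted that they knew no counterexample. This would give
decorrelation for $s\gg\delta$, as in the DDW. There is further evidence in
its favor. The inequality of O'Donnell, Saks, Schramm and
Servedio~\cite{OSSS05} says that a balanced Boolean function of revealment
$\delta$ has total influence at least of order $1/\delta$. So its expected
number of changes during a time interval of length $\delta$ is bounded below.
Sharp decorrelation estimates for planar percolation were later found
in~\cite{GPS10,TV20}, by arguments that use the geometry of that model. To our
knowledge, the general inequality~(\ref{spec}) has remained open.

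\subsection{Main Results}
\label{mainresults}

Our main result (see Theorem~\ref{main} in Section~\ref{existence}) is that
(\ref{spec}) is false by a power of $k$, even for increasing Boolean
functions. For every large $k$ we construct an increasing
$f:\{0,1\}^n\to\{-1,1\}$ with
\[
\sum_{0<|S|\le k}\hat f(S)^2\ge\frac12
\qquad\text{and}\qquad \delta\le Ck^{-1.1}.
\]
In particular, no logarithmic correction can repair~(\ref{spec}).

Our second result (see Theorem~\ref{ordered} in Section~\ref{orderedsec})
explains why the DDW nevertheless obeys~(\ref{spec}). For every ordered
algorithm,
\[
\Cov(f(\omega^0),f(\omega^s))\le\frac{\delta}{e^s-1+\delta}\,\Var f ,
\]
and a web of coalescing walks shows that this cannot be improved. The proof
is short. It applies to other directed models as well. For instance, for
critical oriented percolation in any dimension, it shows that the origin is
connected to height $n$ at some $s\in[0,1]$ with probability at least
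$c/\log n$ (see Proposition~\ref{oriented}).

The remaining two results concern exceptional times. Roughly speaking, for
ordered algorithms an event that is much more likely than the revealment will
occur at some time, and this yields exceptional times for suitable infinite
intersections (see Theorem~\ref{exceptional}). For general algorithms this
fails. There are increasing events of revealment at most $\delta$ and
probability at least $\delta^{0.95}$ which, with high probability, never occur
during $[0,1]$ (see Theorem~\ref{tame} in Section~\ref{tameness}).

We do not find the optimal exponent. Let $\gamma^*$ be the supremum of the
numbers that can replace $1.1$ above. Our result and~(\ref{SS}) give
$1.1\le\gamma^*\le2$, and the value of $\gamma^*$ is unresolved.

\subsection{Why The Order Matters}
\label{mechanism}

The following description is heuristic and is not used in the proofs. Let $G$
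be the normalized sum of many fair bits, and consider $e^{aG/2}$ with $a$
large. Its Fourier weight lies near level $k=a^2/4$, and its $L^2$ mass lies
on the rare event $G\approx a$.

We look for this event with a one-sided version of Wald's sequential
test~\cite{W45}. Read the bits in random order, and give up when the
log-likelihood ratio of $G\approx a$ against $G\approx0$ falls to $-h$. On a
typical input this reads a fraction $\delta\approx2h/a^2$ of the bits. On the
rare event the test survives with probability $1-e^{-h}$. For small $h$ we
therefore capture a fraction $h\approx2k\delta$ of the $L^2$ mass. This is
twice the fraction $k\delta$ that the web achieves. The random order is what
spreads the cost of the test evenly over the bits.

A factor of two does not contradict~(\ref{spec}). However, a normalized sum of
many independent copies of the new function is again nearly Gaussian. It can
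therefore play the role of $G$, and the factor of two compounds. Amplifying a
constant gap by composition is a familiar idea in query complexity. What makes
it work here is that we compose noisy unbiased estimates of real quantities,
and form a Boolean function only at the end.

\section{Ordered Algorithms}
\label{orderedsec}

\subsection{The Covariance Bound}

It is useful to let the output of the algorithm depend on its private
randomness $\sigma$. If the algorithm determines $f$, one takes $\psi=f$ in
the next theorem.

\begin{theorem}
\label{ordered}
Consider an ordered algorithm of revealment at most $\delta\in(0,1]$. Let
$\psi(\sigma,\omega)$ be a square integrable function of $\sigma$ and of the
values read, and let $f=\E[\psi\mid\omega]$. Then for all $s\ge0$,
\begin{equation}
\label{orderedbound}
\Cov(f(\omega^0),f(\omega^s))\le\frac{\delta}{e^s-1+\delta}\,\Var\,\psi .
\end{equation}
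In particular, (\ref{spec}) holds for ordered algorithms with $C=e$.
\end{theorem}

\begin{proof}
Put $\Lambda=\delta/(e^s-1+\delta)$, so that
\begin{equation}
\label{fixedpoint}
e^{-s}\bigl((1-\Lambda)\delta+\Lambda\bigr)=\Lambda .
\end{equation}
Let $\sigma'$ be an independent copy of $\sigma$, and write
$Q(\psi)=\E[\psi(\sigma,\omega^0)\psi(\sigma',\omega^s)]$. Let $\mathcal G_m$
be generated by $\sigma$ and the values read among
$\omega_1,\dots,\omega_m$. We show by induction on $m$ that every
$\mathcal G_m$-measurable $\psi\in L^2$ satisfies
\begin{equation}
\label{induction}
Q(\psi)\le(1-\Lambda)(\E\psi)^2+\Lambda\,\E\psi^2 .
\end{equation}
The case $m=n$ is~(\ref{orderedbound}). For $m=0$ we have
$Q(\psi)=(\E\psi)^2$, and the claim is clear.

Let $m\ge1$, and complete the constant function $1$ to an orthonormal basis
$1,e_1,e_2,\dots$ for the functions of $\omega_m$. Since the algorithm is
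ordered, the event $B$ that $\omega_m$ is read belongs to $\mathcal G_{m-1}$.
Hence
\[
\psi=\psi_0+\sum_{j\ge1}e_j(\omega_m)\psi_j ,
\]
where all the $\psi_j$ are $\mathcal G_{m-1}$-measurable and $\psi_j=0$ off
$B$ for $j\ge1$. By independence,
\[
\E\psi=\E\psi_0,\qquad \E\psi^2=\sum_{j\ge0}\E\psi_j^2,\qquad
Q(\psi)=Q(\psi_0)+e^{-s}\sum_{j\ge1}Q(\psi_j).
\]
For $j\ge1$, the Cauchy--Schwarz inequality gives
$(\E\psi_j)^2\le\delta\,\E\psi_j^2$. The induction hypothesis
and~(\ref{fixedpoint}) then give $e^{-s}Q(\psi_j)\le\Lambda\,\E\psi_j^2$.
Applying the induction hypothesis also to $\psi_0$ and summing
proves~(\ref{induction}). The last claim follows from~(\ref{fourier}) with
$s=1/k$.
\end{proof}

\begin{rem}
\label{web}
Start a walker in the DDW from a site chosen uniformly among $N$ sites at time
zero. It visits any given site with probability at most $1/N$. So
(\ref{orderedbound}) holds with $\delta=1/N$ for every functional of a finite
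part of its path.

The constant is attained by the following web. Each layer has $N$ sites, and
each site points to a uniformly chosen site of the next layer. The sites of
the last layer carry fair signs. Let $\psi$ be the sign reached from a uniform
starting site, so that $\delta=1/N$. Consider two walkers with independent
starting sites, one following $\omega^0$ and the other $\omega^s$. The
probability $\pi_m$ that they are together in layer $m$ satisfies
$\pi_{m+1}=\delta+e^{-s}(1-\delta)\pi_m$. The covariance
in~(\ref{orderedbound}) is $e^{-s}\pi_m$, with $m$ the last layer, and this
tends to $\delta/(e^s-1+\delta)$ as $m\to\infty$. Related webs were used
in~\cite{BSW05} to construct functions of small revealment.
\end{rem}

\subsection{Exceptional Times}

We now combine Theorem~\ref{ordered} with the second moment method, following
the scheme of~\cite{SS10,FNRS07}. If $\psi$ takes values in $\{0,1\}$, then
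$\Var\,\psi\le\E\psi$, and applying the Cauchy--Schwarz inequality to
$\int_0^1f(\omega^s)\,ds$ gives
\begin{equation}
\label{visit}
\Prob(\exists\, s\in[0,1]:f(\omega^s)>0)\ge
\Bigl(1+\frac{2\delta\log(1+1/\delta)}{\E\psi}\Bigr)^{-1}.
\end{equation}
So an event whose probability is much larger than $\delta\log(1/\delta)$
occurs at some time with high probability. The next theorem is a version for
infinitely many events. Its numerical constants are chosen for comparison with
Theorem~\ref{tame}.

\begin{theorem}
\label{exceptional}
Let $0<\delta_1\le1/2$ and $0<\delta_{j+1}\le\delta_j^{100}$. Let
$A_1,A_2,\dots$ be events depending on disjoint finite sets of bits, with
$\delta_j^{0.95}\le\Prob(A_j)\le1/2$. Suppose that $A_j$ is determined by an
ordered algorithm of revealment at most $\delta_j$. Then with positive
probability there is an $s\in[0,1]$ at which all the $A_j$ occur.
\end{theorem}

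\begin{proof}
By Theorem~\ref{ordered}, the probability that $A_j$ occurs at both times $0$
and $s$ is at most $(1+h_j(s))\Prob(A_j)^2$, where
$h_j(s)=\delta_j^{0.05}/(s+\delta_j)$. Since $1+h_j\le\delta_j^{-2}$, we have
\[
\prod_{j\le n}(1+h_j)=1+\sum_{m\le n}h_m\prod_{j<m}(1+h_j)
\le1+\sum_{m\ge1}\delta_m^{-2/99}h_m .
\]
The right-hand side is integrable over $[0,1]$, because $2/99<0.05$. Let $E_n$
be the set of $s\in[0,1]$ at which $A_1,\dots,A_n$ occur. By the second moment
method, $\inf_n\Prob(E_n\ne\emptyset)>0$. By compactness, the closures of the
$E_n$ have a common point with positive probability.

If this point is not in every $E_n$, it is an update time of a bit belonging
to some $A_j$, and all $A_i$ with $i\ne j$ occur at that time. There are
countably many update times, and $\prod_{i\neq j}\Prob(A_i)=0$. By
independence, this case has probability zero.
\end{proof}

Our other application is to oriented bond percolation on
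$\mathbb Z^d\times\mathbb Z_+$, where the edges go from $(x,t)$ to $(y,t+1)$
with $|x-y|=1$.

\begin{proposition}
\label{oriented}
For every $d\ge1$ there is a $c>0$ such that, at the critical parameter and
for all $n\ge2$, with probability at least $c/\log n$ there is an $s\in[0,1]$
at which an open path joins the origin to height $n$.
\end{proposition}

\begin{proof}
Let $\theta_m$ be the static probability of reaching height $m$. The expected
number of sites reached at height $m$ is submultiplicative in $m$. It must be
at least one, since otherwise the process would also die out at a slightly
larger parameter. Thus $\theta_m\ge(2m+1)^{-d}$. Consequently, some $m$ among
$n,2n,\dots,2^{\lceil\log_2n\rceil}n$ satisfies $\theta_m\le C_d\theta_{2m}$.

Let $\psi$ be the indicator that the origin is joined to height $2m$. Regard
the edges above height $m$ as private randomness. Go through the other edges
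of the origin's light cone from top to bottom, and read an edge only if its
upper endpoint is joined to height $2m$. This is an ordered algorithm of
revealment at most $\theta_m$, and it computes $\psi$. If $f>0$, then the
origin is joined to height $m\ge n$. Now apply~(\ref{visit}) with
$\delta=\theta_m$ and $\E\psi=\theta_{2m}$.
\end{proof}

\section{Existence Of Stable Functions With Small Revealment}
\label{existence}

The construction uses two kinds of independent variables. The {\it signal
bits\/} $\omega$ are fair bits. The {\it gates\/} $\sigma$ are Bernoulli
variables with arbitrary parameters. For now, algorithms are given the gates
for free, and revealment refers only to the signal bits.
Lemma~\ref{gates} will remove this convention.

\begin{definition}
An estimator is a nonnegative function $Y(\sigma,\omega)$ of finitely many
gates and signal bits, together with an algorithm that determines it. We
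require that $Y$ be nondecreasing in every variable, and that its signal
$X(\omega)=\E[Y\mid\omega]$ have variance one. We write $\delta(Y)$ for the
revealment and set
\[
\rho_s(Y)=\Cov(X(\omega^0),X(\omega^s))\in[0,1].
\]
We call $Y$ a $\Delta$-estimator if $\E(Y-X)^2=1/\Delta$.
\end{definition}

Any estimator with $\Delta\,\E Y^2\le1$ can be {\it thinned\/} to a
$\Delta$-estimator. Introduce a new gate $\beta$ with parameter
$\pi=\E Y^2/(\E X^2+1/\Delta)$, replace $Y$ by $\beta Y/\pi$, and read nothing
when $\beta=0$. The signal is unchanged, and the revealment is multiplied by
\begin{equation}
\label{thin}
\pi\le\Delta\,\E Y^2 .
\end{equation}

The heart of the paper is the following lemma, which is proved at the end of
this section.

\begin{lemma}
\label{amplify}
There is a $\Delta\in(0,1/2]$ such that, for every $s>0$ and every
$\Delta$-estimator $Y$, there is a $\Delta$-estimator $Y'$ with
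\[
\delta(Y')\le\frac{\delta(Y)}{40}
\qquad\text{and}\qquad
1-\rho_s(Y')\le28\,(1-\rho_s(Y)).
\]
\end{lemma}

Fix this $\Delta$. Thinning the estimator $2\omega_1$ gives a
$\Delta$-estimator with $1-\rho_s\le s$. Given $0<s\le\eta<1$, apply the lemma
$J$ times, where $J$ is the largest integer with $28^Js\le\eta$. Since
$28^{1.1}<40$, we obtain a $\Delta$-estimator $Y$ with
\begin{equation}
\label{iterated}
\rho_s(Y)\ge1-\eta\qquad\text{and}\qquad\delta(Y)\le(28s/\eta)^{1.1}.
\end{equation}

We will repeatedly use the following way of observing a $\Delta$-estimator
$Y$. Take $M$ independent copies $\omega^{(j)}$ of its signal bits. For each
$j\le M$ and each round $r\le R$, take an independent copy $\sigma^{(j,r)}$ of
its gates. Set
\begin{equation}
\label{observations}
y_r=\frac1{\sqrt M}\sum_{j=1}^M
\bigl(Y(\sigma^{(j,r)},\omega^{(j)})-\E Y\bigr).
\end{equation}
Each $y_r$ is nondecreasing in all variables and can be computed with
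revealment $\delta(Y)$. Let $y'_r$ be defined in the same way, from the signal
bits at dynamical time $s$ and from fresh gates. Then
$\Cov(y_r,y_{r'})=1+1_{r=r'}/\Delta$ and $\Cov(y_r,y'_{r'})=\rho_s(Y)$. By the
central limit theorem, as $M\to\infty$,
\begin{equation}
\label{clt}
(y_r,y'_r)_{r\le R}\ \Longrightarrow\
\bigl(G+\Delta^{-1/2}\xi_r,\ G'+\Delta^{-1/2}\xi'_r\bigr)_{r\le R}.
\end{equation}
Here all variables on the right are standard Gaussians, $G$ and $G'$ have
correlation $\rho_s(Y)$, and the $\xi_r,\xi'_r$ are independent of each other
and of $(G,G')$. The summands in~(\ref{observations}) are bounded, so
Hoeffding's inequality gives Gaussian tails uniformly in $M$. Hence
expectations converge for all almost everywhere continuous functions of at
most exponential growth.

\begin{lemma}
\label{gates}
Suppose that the gate parameters are dyadic rationals, and let $\delta>0$.
Then the gates can be realized as increasing functions of disjoint sets of new
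fair bits, in such a way that they can all be determined with revealment at
most $\delta$.
\end{lemma}

\begin{proof}
A gate with a dyadic parameter is the indicator that a binary number made of
fair bits exceeds a threshold. Replace each of these fair bits by a recursive
majority of three, of depth $h$, on new bits. To evaluate a node, use the
standard algorithm: evaluate two randomly chosen children, and the third only
if they disagree. A given child is evaluated with probability $5/6$,
independently of the bits below it. The revealment is therefore $(5/6)^h$.
\end{proof}

All probabilities in a finite construction depend continuously on the gate
parameters. So whenever the desired inequalities are strict, we may first make
the parameters dyadic and then apply Lemma~\ref{gates}.

\begin{theorem}
\label{main}
For every $\epsilon>0$ there is a $C_\epsilon<\infty$ with the following
property. For all sufficiently small $s>0$ there are an $n$ and an increasing
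function $f:\{0,1\}^n\to\{-1,1\}$ of fair bits such that
\begin{enumerate}
\item $|\E f|\le\epsilon$;
\item $\Prob(f(\omega^0)\ne f(\omega^s))\le\epsilon$;
\item $f$ is determined by an algorithm of revealment at most
$C_\epsilon\,s^{1.1}$.
\end{enumerate}
Consequently, for all large $k$ there is an increasing Boolean function of
revealment at most $Ck^{-1.1}$ with $\sum_{0<|S|\le k}\hat f(S)^2\ge1/2$, and
(\ref{spec}) is false.
\end{theorem}

\begin{proof}
Choose $\eta>0$ so small that two standard Gaussians with correlation at least
$(1-\eta)/(1+\eta)$ have different signs with probability less than
$\epsilon$. Take $Y$ as in~(\ref{iterated}), and let
$R=\lceil1/(\eta\Delta)\rceil$. Put $\bar y=R^{-1}\sum_{r\le R}y_r$, and let
$f=1$ if $\bar y\ge0$ and $f=-1$ otherwise. Then $f$ is increasing, and its
revealment is at most $R\,\delta(Y)\le R(28s/\eta)^{1.1}$.

Let $\bar y'$ and $f'$ be defined likewise from the $y'_r$. By~(\ref{clt}),
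the pair $(\bar y,\bar y')$ converges to a centered Gaussian pair with
correlation
\[
\frac{\rho_s(Y)}{1+1/(R\Delta)}\ge\frac{1-\eta}{1+\eta}.
\]
So for large $M$ we have $|\E f|<\epsilon$ and $\E[ff']>1-2\epsilon$.

Now apply Lemma~\ref{gates}. This makes $f$ an increasing function of fair
bits only, determined with revealment at most $C_\epsilon s^{1.1}$ on all of
them. From here on, let $\omega$ denote all these bits. The quantity $\E[ff']$
is the part of the sum~(\ref{fourier}) in which $S$ contains only signal bits.
The other terms are nonnegative. Hence
$\E[f(\omega^0)f(\omega^s)]>1-2\epsilon$, which is the second claim.

Finally, take $\epsilon=0.1$ and $s=1/k$. Then (\ref{fourier}) gives
$0.8\le0.01+W+e^{-1}(1-W)$, where $W=\sum_{0<|S|\le k}\hat f(S)^2$. Therefore
$W\ge1/2$.
\end{proof}

It remains to prove Lemma~\ref{amplify}. For this we use the following
statement about Gaussian variables, which is proved in
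Appendix~\ref{appendix}.

\begin{proposition}
\label{test}
There exist $\Delta\in(0,1/2]$, an integer $R$, and functions
$u:\mathbb R^R\to[0,\infty)$ and $\kappa:\mathbb R^R\to\{1,\dots,R\}$ with the
following properties.
\begin{enumerate}
\item Both functions are continuous off finitely many hyperplanes. The
function $u$ is nondecreasing in each coordinate and has at most exponential
growth.
\item The event $\{\kappa\ge r\}$ depends only on the first $r-1$ coordinates,
and $u$ is determined by the first $\kappa$ coordinates.
\item Evaluate $u$ and $\kappa$ at $(G+\Delta^{-1/2}\xi_r)_{r\le R}$, where
$G$ and the $\xi_r$ are independent standard Gaussians. Then
$g(x)=\E[u\mid G=x]$ is smooth, and
\[
\Var\,g(G)=1,\quad \E g'(G)^2<28,\quad
\Delta\,\E\kappa\;\E u^2<\frac1{40},\quad \Delta\,\E u^2<1 .
\]
\end{enumerate}
\end{proposition}

\noindent{\it Proof of Lemma~\ref{amplify}.}
Take $\Delta,R,u,\kappa$ from Proposition~\ref{test}. With the $y_r$ as
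in~(\ref{observations}), let
\[
U=u(y_1,\dots,y_R).
\]
This is nonnegative and nondecreasing in all gates and signal bits. We
determine it by computing $y_1,y_2,\dots$ in turn and stopping after round
$\kappa$. Let $\bar X$ be the conditional expectation of $U$ given the signal
bits. Write $\rho=\rho_s(Y)$, and note that $\rho<1$ and $\delta(Y)>0$.

We first consider the signal. The covariance of $\bar X$ at times $0$ and $s$
equals $\Cov(u(y),u(y'))$. By~(\ref{clt}), it converges to
$\Cov(g(G),g(G'))$ as $M\to\infty$. The same argument with $s=0$ shows that
$\Var\,\bar X\to1$. Also $\E U^2\to\E u^2$. If $g_k$ are the coefficients of
$g$ in the orthonormal Hermite basis, then
\begin{align}
1-\Cov(g(G),g(G'))&=\sum_{k\ge1}g_k^2(1-\rho^k)
\le(1-\rho)\sum_{k\ge1}k\,g_k^2\nonumber\\
&=(1-\rho)\,\E g'(G)^2<28(1-\rho).\label{hermite}
\end{align}

Next we consider the revealment. By symmetry it suffices to treat a bit $i$ of
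the first copy $\omega^{(1)}$. Let $B_r$ be the event that the algorithm for
$Y(\sigma^{(1,r)},\omega^{(1)})$, if it were run, would read $i$. Then
$\Prob(B_r)\le\delta(Y)$, and
\[
\Prob(i\text{ is read})\le\sum_{r\le R}\Prob(B_r,\ \kappa(y)\ge r).
\]
The event $B_r$ concerns only the first copy, whose contribution
to~(\ref{observations}) is $O(M^{-1/2})$. So, conditionally on $B_r$, the
vector $y$ has the same Gaussian limit. There are finitely many $i$ and $r$,
and it follows that the revealment of $U$ is at most
$\delta(Y)\,\E\kappa+o(1)$.

Finally, divide $U$ by $(\Var\,\bar X)^{1/2}$ to obtain an estimator. For
large $M$ we can thin it to a $\Delta$-estimator $Y'$, because
$\Delta\,\E u^2<1$. By~(\ref{thin}),
\[
\delta(Y')\le\delta(Y)\,\E\kappa\cdot\Delta\,\E u^2+o(1).
\]
For large $M$ this is less than $\delta(Y)/40$, and (\ref{hermite}) gives
$1-\rho_s(Y')<28(1-\rho)$.
\qed

\section{Tameness}
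\label{tameness}

Theorem~\ref{main} compares two fixed times. We now show that the same
construction also defeats~(\ref{visit}), which concerns a whole interval of
times.

\begin{theorem}
\label{tame}
For every sufficiently small $\delta>0$ there is an increasing event $A$,
depending on finitely many fair bits and determined by an algorithm of
revealment at most $\delta$, such that
\[
\Prob(A)\ge\delta^{0.95}\qquad\text{and}\qquad
\Prob(\exists\,t\in[0,1]:\omega^t\in A)\le\delta^{0.03}.
\]
Consequently, Theorem~\ref{exceptional} is false without the word
``ordered'', even for increasing events.
\end{theorem}

Let $\mathcal L$ be the generator of the dynamics and $P_t=e^{t\mathcal L}$.
Write $\mathcal E(v)=-\E[v\mathcal Lv]=\sum_S|S|\hat v(S)^2$. We need a
standard capacity bound, and include its proof for completeness.

\begin{lemma}
\label{capacity}
If $v\ge1$ on an event $D$, then
\[
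\Prob(\exists\,t\in[0,1]:\omega^t\in D)\le e\,(\E v^2+\mathcal E(v)).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the hitting time of $D$, and put
$\phi(\omega)=\E[e^{-\tau}\mid\omega^0=\omega]$. The function
$\mu=(1-\mathcal L)\phi$ is nonnegative and vanishes off $D$, while $\phi=1$
on $D$. Therefore $\E\phi=\E\mu=\E[\mu\phi]=\E\phi^2+\mathcal E(\phi)$. By
the Cauchy--Schwarz inequality for the form $1-\mathcal L$,
\[
\E\phi=\E\mu\le\E[\mu v]\le(\E\phi)^{1/2}(\E v^2+\mathcal E(v))^{1/2}.
\]
Since $\Prob(\tau\le1)\le e\,\E\phi$, the lemma follows.
\end{proof}

\noindent{\it Proof of Theorem~\ref{tame}.}
Put $\varrho=(1-\eta)/\sqrt{1+\eta}$, and fix $\eta\in(0,1/2)$ so small that
$2/(1+\varrho)<1.001$. Let $s$ be small and take $Y$ as in~(\ref{iterated}).
Let $X_0$ be its centered signal, and define
\[
\tilde X=\frac{P_sX_0}{\|P_sX_0\|_2}.
\]
This function is nondecreasing, with mean zero and variance one. Since
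$1/2\le\rho_s(Y)\le\|P_sX_0\|_2\le1$ and $ke^{-2sk}\le1/(2es)$, we have
\[
\E[\tilde XX_0]\ge1-\eta\qquad\text{and}\qquad\mathcal E(\tilde X)\le1/s .
\]
Let $R=\lceil1/(\eta\Delta)\rceil$, and let $\bar y$ be the sum
$y_1+\dots+y_R$ normalized to have variance one. Let
$z=M^{-1/2}\sum_j\tilde X(\omega^{(j)})$. Define $b>0$ by
$e^{-b^2/2}=s^{1.1}$, and consider the increasing event
\[
B=\{\bar y\ge b,\ z\ge b\}.
\]

As $M\to\infty$, the pair $(\bar y,z)$ converges to a pair of standard
Gaussians with correlation at least $\varrho$. The probability that both
exceed $b$ is nondecreasing in the correlation. At correlation $\varrho$ it is
$\exp(-b^2/(1+\varrho)+o(b^2))$ as $b\to\infty$. Hence
\begin{equation}
\label{probB}
\Prob(B)>s^{1.102}
\end{equation}
for small $s$ and large $M$. To determine $B$, first compute $\bar y$, and
read all signal bits if $\bar y\ge b$. For large $M$ the revealment is at most
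$R\,\delta(Y)+\Prob(\bar y\ge b)<Cs^{1.1}$, with an absolute constant $C$.

Next apply Lemma~\ref{capacity} to $D=\{z\ge b\}$ and $v=e^{b(z-b)/2}$. These
involve only the signal bits, and $v$ is a product over the $M$ copies. As
$M\to\infty$,
\[
\E v^2\to e^{-b^2/2},\qquad
\frac{\mathcal E(v)}{\E v^2}
=M\,\frac{\mathcal E\bigl(e^{b\tilde X/(2\sqrt M)}\bigr)}
{\E\, e^{b\tilde X/\sqrt M}}
\to\frac{b^2}{4}\,\mathcal E(\tilde X)\le\frac{b^2}{4s}.
\]
Since $B\subset D$, for small $s$ and large $M$ we obtain
\begin{equation}
\label{hitB}
\Prob(B\text{ occurs at some }t\in[0,1])<s^{0.099},
\end{equation}
however the gates evolve. By Lemma~\ref{gates} we may now regard $B$ as an
increasing event of fair bits, with revealment at most $Cs^{1.1}$.

Let $A$ be the union of $\lceil s^{-0.06}\rceil$ copies of $B$ on disjoint
sets of bits. Its revealment is still at most $Cs^{1.1}$. By~(\ref{probB}) and
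(\ref{hitB}),
\[
\Prob(A)\ge\tfrac12s^{1.042}\qquad\text{and}\qquad
\Prob(\exists\,t\in[0,1]:\omega^t\in A)\le2s^{0.039}.
\]
Choosing $s$ so that $Cs^{1.1}=\delta$ proves the first assertion, since
$0.95\cdot1.1>1.042$ and $0.03\cdot1.1<0.039$.

For the second, take such events $A_j$ on disjoint sets of bits, with
$\delta_1$ small and $\delta_{j+1}=\delta_j^{100}$. They satisfy every
hypothesis of Theorem~\ref{exceptional} except that the algorithms be ordered.
The probability that they all occur at some time in $[0,1]$ is at most
$\inf_j\delta_j^{0.03}=0$.
\qed

\appendix

\section{Some Estimates For A Sequential Test}
\label{appendix}

Here we prove Proposition~\ref{test}. We first analyze a test in continuous
time and then discretize it.

Let $G$ be a standard Gaussian, $B$ an independent standard Brownian motion,
and $Z_t=tG+B_t$. Let $T=10^4$ and $T'=500$. For $\ell>0$ define
\begin{align*}
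\tau&=\inf\{t:Z_t\le5t-\ell\},\\
U&=1_{\{\tau>T\}}\,
\exp\Bigl(\frac{5(Z_{T+T'}-Z_T)}{T'}-\frac{25}{2T'}\Bigr),\\
\Theta&=\min(\tau,T)+T'\,1_{\{\tau>T\}} .
\end{align*}
Thus $U$ is known once $Z$ has been observed up to time $\Theta$, and
$\Theta\le1.05\min(\tau,T)$. With $q_t(x)=\Prob(\tau>t\mid G=x)$, we have
\begin{equation}
\label{moments}
g(x):=\E[U\mid G=x]=q_T(x)e^{5x},\qquad
\E[U^2\mid G=x]=e^{0.05}q_T(x)e^{10x}.
\end{equation}

\begin{lemma}
\label{survival}
For all $t>0$ and $x\in\mathbb R$, we have $0\le q_t'(x)\le2\ell$ and
\[
1-e^{-2\ell(x-5)_+}\le q_t(x)\le\ell\,\bigl(t^{-1/2}+2(x-5)_+\bigr).
\]
\end{lemma}

\begin{proof}
Put $\mu=x-5$, and let $\Phi$ be the standard normal distribution function.
The first passage formula for Brownian motion with drift reads
\[
q_t(x)=\Phi\Bigl(\frac{\mu t+\ell}{\sqrt t}\Bigr)
-e^{-2\mu\ell}\,\Phi\Bigl(\frac{\mu t-\ell}{\sqrt t}\Bigr).
\]
When we differentiate in $\mu$, the two density terms cancel, leaving
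\[
q_t'(x)=2\ell\, e^{-2\mu\ell}\,\Phi\Bigl(\frac{\mu t-\ell}{\sqrt t}\Bigr).
\]
This is at most $2\ell$, because $q_t\ge0$. The upper bound on $q_t$ follows,
since $q_t(5)=2\Phi(\ell/\sqrt t)-1\le\ell/\sqrt t$. The lower bound is the
limit of $q_t(x)$ as $t\to\infty$.
\end{proof}

\begin{lemma}
\label{numbers}
Let $V=\Var\,g(G)$. If $\ell$ is small enough, then
\[
\E g'(G)^2<28\,V\qquad\text{and}\qquad\E\Theta\;\E U^2<V/40 .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard normal density. For $x>0$ we have
$\Prob(G>x)\le\varphi(x)/x$, $\E(G-x)_+\le\varphi(x)/x^2$ and
$\E(G-x)_+^2\le2\varphi(x)/x^3$. These give
\begin{gather*}
\Prob(G>3)\le0.0015,\qquad\Prob(G>4.5)\le4\cdot10^{-6},\qquad
\E(G-5)_+\le10^{-7},\\
\E(G+5)_+\le5.001,\qquad\E(G+5)_+^2\ge25.99 .
\end{gather*}
Put $K=e^{50}$, so that $\E[h(G)e^{10G}]=K\,\E h(G+10)$ for every $h\ge0$.

We begin with the variance. By~(\ref{moments}), Lemma~\ref{survival} and
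Fatou's lemma,
\[
\liminf_{\ell\to0}\frac{\E g(G)^2}{K\ell^2}\ge4\,\E(G+5)_+^2\ge103.9 .
\]
On the other hand, $\E g(G)=e^{12.5}\,\E q_T(G+5)\le e^{12.5}\ell$, so that
$(\E g(G))^2\le e^{-25}K\ell^2$. Hence, for small $\ell$,
\begin{equation}
\label{variance}
V\ge103\,K\ell^2\qquad\text{and}\qquad\E g(G)^2\le(1+e^{-25})V .
\end{equation}
Since $g'(x)=5g(x)+q_T'(x)e^{5x}$ and $0\le q_T'\le2\ell$,
\[
\|g'(G)\|_2\le5\|g(G)\|_2+2\ell\sqrt K
\le\Bigl(5.001+\frac2{\sqrt{103}}\Bigr)\sqrt V\le5.2\sqrt V .
\]
As $5.2^2<28$, this proves the first claim.

Next, by~(\ref{moments}), Lemma~\ref{survival} and~(\ref{variance}),
\begin{equation}
\label{second}
\E U^2\le e^{0.05}K\ell\,\bigl(0.01+2\,\E(G+5)_+\bigr)\le10.54\,K\ell
\le\frac{0.103\,V}{\ell}.
\end{equation}

It remains to bound the observation time. For $x<5$ we have
$\E[\tau\mid G=x]=\ell/(5-x)$. We split $\ell^{-1}\E\min(\tau,T)$ into three
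parts according to the value of $G$.
\begin{enumerate}
\item For $x\le3$,
\[
\frac1{5-x}=\frac15+\frac x{25}+\frac{x^2}{25(5-x)}
\le\frac15+\frac x{25}+\frac{x^2}{50}.
\]
Since $\E[G;G\le3]<0$, this range contributes at most $0.22$.
\item For $3<x\le4.5$ we have $1/(5-x)\le2$, so this range contributes at most
$0.003$.
\item For $x>4.5$, Lemma~\ref{survival} gives
\[
\E[\min(\tau,T)\mid G=x]=\int_0^Tq_t(x)\,dt
\le\ell\,\bigl(2\sqrt T+2T(x-5)_+\bigr).
\]
This range contributes at most $0.0008+0.002$.
\end{enumerate}
Thus $\E\Theta\le1.05\cdot0.226\,\ell\le0.238\,\ell$. Together
with~(\ref{second}), this gives $\E\Theta\;\E U^2\le0.0246\,V<V/40$.
\end{proof}

\noindent{\it Proof of Proposition~\ref{test}.}
Fix $\ell$ as in Lemma~\ref{numbers}. Let $\Delta=1/m$ and $R=(T+T')m$, where
$m$ is a large integer. The variables
\[
\frac{Z_{r\Delta}-Z_{(r-1)\Delta}}{\Delta},\qquad r=1,\dots,R,
\]
have the required form $G+\Delta^{-1/2}\xi_r$. Let $\tau_\Delta$ be the first
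multiple $t$ of $\Delta$ at which $Z_t\le5t-\ell$. Define
$U_\Delta,\Theta_\Delta,g_\Delta$ as above, with $\tau_\Delta$ in place of
$\tau$. Set
\[
u=\frac{U_\Delta}{(\Var\,g_\Delta(G))^{1/2}},\qquad
\kappa=\frac{\Theta_\Delta}{\Delta},
\]
regarded as functions of these $R$ variables. The first two properties in the
proposition follow directly from the definitions.

As $m\to\infty$, we have $\tau_\Delta\to\tau$ almost surely, and
$\Prob(\tau=T)=0$. By dominated convergence, $U_\Delta\to U$ in $L^2$ and
$\E\Theta_\Delta\to\E\Theta$. In particular $g_\Delta(G)\to g(G)$ in $L^2$.
By the Cameron--Martin formula, $g_\Delta$ is smooth and
$g_\Delta'(x)=\E[U_\Delta B_{T+T'}\mid G=x]$, and the same holds for $g$ and
$U$. Therefore
\[
\E\bigl(g_\Delta'(G)-g'(G)\bigr)^2\le(T+T')\,\E(U_\Delta-U)^2\to0 .
\]
So the strict inequalities of Lemma~\ref{numbers} persist for large $m$.
Finally, $\Delta\,\E u^2\to0$, since $\E u^2$ stays bounded. This gives the
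third property and completes the proof.
\qed

\begin{thebibliography}{OSSS05}

\bibitem[BKS99]{BKS99}
I.~Benjamini, G.~Kalai, O.~Schramm.
Noise sensitivity of Boolean functions and applications to percolation.
{\em Publ. Math. IH\'ES}~{\bf 90}, (1999), 5--43.

\bibitem[BSW05]{BSW05}
I.~Benjamini, O.~Schramm, D.B.~Wilson.
Balanced Boolean functions that can be evaluated so that every input bit is
unlikely to be read.
{\em Proc. 37th ACM Symposium on Theory of Computing}, (2005), 244--250.

\bibitem[FNRS07]{FNRS07}
L.R.G.~Fontes, C.M.~Newman, K.~Ravishankar, E.~Schertzer.
The dynamical discrete web.
{\em ArXiv: 0704.2706}.

\bibitem[FNRS09]{FNRS09}
L.R.G.~Fontes, C.M.~Newman, K.~Ravishankar, E.~Schertzer.
Exceptional times for the dynamical discrete web.
{\em Stoch. Proc. Appl.}~{\bf 119}, (2009), 2832--2858.

\bibitem[GPS10]{GPS10}
C.~Garban, G.~Pete, O.~Schramm.
The Fourier spectrum of critical percolation.
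{\em Acta Math.}~{\bf 205}, (2010), 19--104.

\bibitem[HPS97]{HPS97}
O.~H\"aggstr\"om, Y.~Peres, J.E.~Steif.
Dynamical percolation.
{\em Ann. Inst. H. Poincar\'e, Probab. et Stat.}~{\bf 33}, (1997), 497--528.

\bibitem[HW07]{HW07}
C.~Howitt, J.~Warren.
Dynamics for the Brownian web and the erosion flow.
{\em ArXiv: math.PR/0702542}.

\bibitem[J11]{J11}
D.~Jenkins.
Superdiffusive and subdiffusive exceptional times in the dynamical discrete
web.
{\em ArXiv: 1112.3380}.

\bibitem[OSSS05]{OSSS05}
R.~O'Donnell, M.~Saks, O.~Schramm, R.A.~Servedio.
Every decision tree has an influential variable.
{\em Proc. 46th IEEE Symposium on Foundations of Computer Science}, (2005),
31--39.

\bibitem[SS10]{SS10}
O.~Schramm, J.E.~Steif.
Quantitative noise sensitivity and exceptional times for percolation.
{\em Ann. of Math.}~{\bf 171}, (2010), 619--672.

\bibitem[TV20]{TV20}
V.~Tassion, H.~Vanneuville.
Noise sensitivity of percolation via differential inequalities.
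{\em ArXiv: 2011.04572}.

\bibitem[W45]{W45}
A.~Wald.
Sequential tests of statistical hypotheses.
{\em Ann. Math. Statist.}~{\bf 16}, (1945), 117--186.

\end{thebibliography}

\end{document}
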